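\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\usepackage{tikz}
\tikzset{vtx/.style = {circle, fill, minimum size=4pt, inner sep=0pt}}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\coNP}{\mathit{coNP}}
\newcommand{\mrfdec}{\ensuremath{\textup{MRF}^{\star}}}
\newcommand{\rnidec}{\ensuremath{\textup{RNI}^{\star}}}
\newcommand{\mrfc}{\ensuremath{\textup{MRF-C}^{\star}}}
\newcommand{\mrfr}{\ensuremath{\textup{MRF-R}^{\star}}}

\title{Simpler Hardness Proofs for Maximum Robust Flow and Randomized Network Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler Hardness Proofs for Maximum Robust Flow}
\authorrunning{}
\institute{}

\begin{document}

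\maketitle

\begin{abstract}
\textsc{Maximum Robust Flow} (MRF) asks for a flow on the $s$-$t$-paths of a
network that retains as much value as possible when an adversary deletes $k$ arcs.
Matuschke (2025) proved that MRF is $\NP$-hard for every fixed $k \geq 2$,
by a sequence of reductions that passes through fractional coloring, a restricted
adversary, and a multicommodity problem.
We give a short proof based on one gadget. It enforces constraints of the form
``at least $r$ units of flow stay inside this set of arcs'', and its analysis
rests on one family of tight cuts. We obtain:
(1)~$\NP$-completeness for every fixed $k \geq 2$, directly from graph coloring
and already in acyclic networks;
(2)~Matuschke's general reduction from adversaries restricted to cliques of a
compatibility graph;
(3)~$\Sigma_2^P$-hardness of both fractional and integral MRF when $k$ is part of
the input. For fractional flows, the last result improves on the known
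$P^{\NP[\log]}$-hardness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a link of a network fails, all traffic whose route uses that link is lost.
The \textsc{Maximum Robust Flow} (MRF) problem of Aneja, Chandrasekaran, and
Nair~\cite{ACN} asks how to choose routes with the worst such failures in mind.
An instance has a digraph $D = (V, A)$, possibly with parallel arcs,
capacities $u \in \mathbb{Q}_+^A$, distinct nodes $s$ and $t$, and a budget
$k \leq |A|$. Write $\paths$ for the set of $s$-$t$-paths. A \emph{flow} is a
vector $x \in \mathbb{Q}_+^{\paths}$ with
$x[a] := \sum_{P \ni a} x_P \leq u_a$ for all $a \in A$, and $X$ is the set of
flows. If the arcs in $S \subseteq A$ fail, the surviving amount is
\[
  \textstyle \mu(x, S) := \sum_{P \in \paths :\, P \cap S = \emptyset} x_P .
\]
The planner chooses $x \in X$, after which an interdictor chooses $S$ from
$\mathcal{S}_k := \{S \subseteq A : |S| \leq k\}$. (Requiring $|S| = k$ makes no
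difference, since $\mu(x, \cdot)$ is nonincreasing.) In \textsc{Randomized
Network Interdiction} (RNI)~\cite{BNO}, the interdictor instead moves first and
announces a probability distribution $z$ on $\mathcal{S}_k$. The decision
problems are as follows.

\begin{quote}
\textbf{\mrfdec:} Given $(D, s, t, u, k)$ and $L \in \mathbb{Q}_+$, is there
$x \in X$ with $\mu(x, S) \geq L$ for all $S \in \mathcal{S}_k$?\\[4pt]
\textbf{\rnidec:} Given the same input, is there a distribution $z$ on
$\mathcal{S}_k$ with $\sum_{S} z_S\, \mu(x, S) < L$ for all $x \in X$?
\end{quote}

By the minimax theorem, {\rnidec} is the complement of {\mrfdec}.
For fixed $k$, the linear program
$\max\{\nu : x \in X,\ \mu(x,S) \geq \nu\ \forall S \in \mathcal{S}_k\}$ has
polynomially many constraints besides nonnegativity, with coefficients in
$\{0, \pm 1\}$. An optimal basic solution therefore has polynomial support and
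encoding length, which puts {\mrfdec} in $\NP$ and {\rnidec} in $\coNP$.
The \emph{integral} version of a flow problem requires every $x_P$ to be an integer.

\subsection{Previous results on the complexity of MRF/RNI}

The case $k = 1$ is polynomial~\cite{ACN}. For $k = 2$, Du and
Chandrasekaran~\cite{DC} proved that separation for the dual linear program is
$\NP$-hard. Disser and Matuschke~\cite{DM} pointed out that this does not settle
the complexity of MRF itself. They proved $\NP$-hardness for unbounded $k$, and
for integral flows with $k = 2$.

Matuschke~\cite{M} then showed that {\mrfdec} is $\NP$-complete for every fixed
$k \geq 2$, that it is $P^{\NP[\log]}$-hard in general, and that its integral
version is $\Sigma_2^P$-hard. All three results go through a problem in which
the interdictor may only delete cliques of a graph on the arcs. We state it in a
slightly more general form.

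\begin{quote}
\textbf{\mrfr:} Given $(D, s, t, u, k)$ with $k \geq 2$, a \emph{compatibility
graph} $H$ with vertex set $A$, and $\theta, \Lambda \in \mathbb{Q}_+$, is there
a flow of value $\theta$ that loses at most $\Lambda$ units whenever a clique of
$H$ with exactly $k$ arcs fails?
\end{quote}

The problem in~\cite{M} is the case of acyclic $D$, $u \equiv 1$, and
$\Lambda = k-1$, where smaller cliques satisfy the bound
automatically.\footnote{With $k = 1$, that problem just asks whether $\theta = 0$.}
Most of the work in~\cite{M} lies in reducing it to {\mrfdec}. The first stage
builds a multicommodity instance with five additional structural properties. Its
analysis includes an inductive uniqueness proof for the auxiliary commodities
and an uncrossing argument. The second stage uses the five properties to merge
the commodities. Hardness of {\mrfr} comes from three further sources:
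fractional coloring~\cite{LY}, Wagner's parity criterion~\cite{Wagner}, and
clique interdiction~\cite{Rutenburg}.

\subsection{Our contribution}

\subsubsection*{Hardness results for MRF/RNI.}
We give short, self-contained proofs of the following three theorems.
The first contains \cite[Theorem~1]{M}.

\begin{theorem}\label{thm:fixed}
For every fixed $k \geq 2$, {\mrfdec} is $\NP$-complete and {\rnidec} is
$\coNP$-complete. This holds even for acyclic digraphs with polynomially bounded
integer capacities.
\end{theorem}

The second contains the general reduction \cite[Theorem~4]{M}.

\begin{theorem}\label{thm:restricted}
{\mrfr} can be transformed to {\mrfdec} in polynomial time without changing $k$.
The new capacities are bounded by a polynomial in $|A|$ and $\max_a u_a$.
If $u$ and $\Lambda$ are integral, the transformation is also valid for the
integral versions.
\end{theorem}

As $P^{\NP[\log]} \subseteq \Sigma_2^P \cap \Pi_2^P$, the third strengthens
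\cite[Theorem~2]{M}. It also contains \cite[Theorem~3]{M}.

\begin{theorem}\label{thm:sigma}
With $k$ part of the input, {\mrfdec} and integral {\mrfdec} are
$\Sigma_2^P$-hard, and {\rnidec} is $\Pi_2^P$-hard.
\end{theorem}

\subsubsection*{Technical overview: MRF with Corridors.}
Our intermediate problem restricts the planner rather than the interdictor.

\begin{quote}
\textbf{\mrfc:} Given an instance of {\mrfdec} with $k \geq 2$, \emph{corridors}
$A_1, \dots, A_n \subseteq A$, and rational \emph{demands}
$r_1, \dots, r_n \in [0, L/2]$, is there $x \in X$ with
\begin{alignat}{2}
  \mu(x, S) &\geq L &\quad& \text{for all } S \in \mathcal{S}_k, \tag{C1}\label{C1}\\
  \mu(x, A \setminus A_i) &\geq r_i && \text{for all } i \in [n]\,? \tag{C2}\label{C2}
\end{alignat}
\end{quote}

Thus at least $r_i$ units must travel on paths contained in $A_i$.
One unit may count for several corridors.

To enforce \eqref{C2}, we put a \emph{gate} in front of the network for each
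corridor, together with a bypass of capacity $r_i$. The flow on the bypass is
what must stay inside $A_i$. We add auxiliary flow so that deleting the gate
together with an arc $a$ is exactly at the tolerated loss, unless bypass flow
uses~$a$. Arcs in $A_i$ get some room for bypass flow, because part of their
auxiliary flow also crosses the gate. The other arcs get none.
A single union bound then handles all arcs outside $A_i$ at once, even when $k = 2$.

\Cref{sec:coloring} expresses graph coloring by corridors, and
\cref{sec:gadget} presents the gadget. These two sections are the entire
hardness proof for \cref{thm:fixed}. A corridor consisting of one path prescribes
flow on that path. This takes the place of commodities and gives
\cref{thm:restricted} in \cref{sec:restricted}. \Cref{sec:sigma} proves
\cref{thm:sigma}.

Several ingredients have precedents. Chains of parallel arcs, the compatibility
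graph, and auxiliary flow through each incompatible pair all come from~\cite{M}.
Forcing two arcs of large capacity to share flow is a device used in
both~\cite{DM} and~\cite{M}. Encoding colorability by demanding every pair of
distinct colors on every edge is an idea of Honeyman, Ladner, and
Yannakakis~\cite{HLY}. What we add is the corridor gadget with its analysis, and
the reduction in \cref{sec:sigma}.

\subsection{Notation}
\label{sec:notation}

We write $[n] := \{1, \dots, n\}$, $u(A) := \sum_{a \in A} u_a$, and
$\val(x) := \sum_P x_P$. The flow lost when $S$ fails is
$\lambda(x, S) := \val(x) - \mu(x, S)$.

Two operations will be applied to networks with a source $s'$ and sink $t$.
To \emph{split} an arc $a = (v, w)$, replace it by the arcs $(v, p_a)$,
$(p_a, q_a)$, $(q_a, w)$, each with the old capacity. The \emph{middle arc}
$(p_a, q_a)$ keeps the name $a$, and the other two are its \emph{outer arcs}.
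To attach a \emph{side path of value $c$} through the middle arcs $a$ and $b$,
add new arcs $(s', p_a)$, $(q_a, p_b)$, $(q_b, t)$ of capacity $c$, and raise the
capacities of $a$ and $b$ by $c$. A side path through $a$ alone has new arcs
$(s', p_a)$ and $(q_a, t)$, and raises the capacity of $a$ by $c$.
An \emph{idle} side path is a single new arc $(s', t)$ of capacity~$c$.
The new arcs are \emph{private} to their side path.
The \emph{base flow} $\bar{x}$ sends along each side path its value, and
$W := \val(\bar{x})$.

\section{$\NP$-hardness of {\mrfc} for fixed $k$}
\label{sec:coloring}

Fix $k \geq 2$. Deciding whether a graph has a proper coloring with $k+1$ colors
is $\NP$-complete~\cite[Problem~GT4]{GJ}.

\subsubsection*{Constructing an {\mrfc} instance.}
Let $G$ be a graph with at least one edge. The digraph $D$ is a series of
bundles from $s$ to $t$, one for each vertex $v$ of $G$. The bundle of $v$
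consists of parallel arcs $a_{v,1}, \dots, a_{v,k+1}$ of capacity $k$.
The $s$-$t$-paths thus correspond to the assignments of colors in $[k+1]$ to the
vertices. For every edge $vw$ and every ordered pair $(c, d)$ of distinct colors,
create a corridor with demand $1$. It consists of $a_{v,c}$, $a_{w,d}$, and the
bundles of all other vertices. Set $L := 2$.

\begin{lemma}\label{lem:coloring}
This is a YES instance if and only if $G$ is $(k+1)$-colorable.
\end{lemma}

\begin{proof}
Let $x$ satisfy \eqref{C2}, and fix an edge. It has $k(k+1)$ corridors, no path
lies in two of them, and $\val(x) \leq k(k+1)$. So every flow-carrying path lies
in one of them, and hence gives the ends of the edge different colors.
This holds for all edges, so any flow-carrying path is a proper coloring.

Conversely, let $f$ be a proper coloring. For each permutation $\pi$ of the
colors, send $1/(k-1)!$ units along the path of $\pi \circ f$. Each arc is used
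by $k!$ permutations and carries $k$ units. Each corridor contains the paths of
$(k-1)!$ permutations and receives one unit. After $k$ failures, at least
$k(k+1) - k^2 \geq 2$ units survive. \qed
\end{proof}

\section{Reducing {\mrfc} to {\mrfdec}}
\label{sec:gadget}

The next theorem, together with \cref{lem:coloring}, proves \cref{thm:fixed}.

\begin{theorem}\label{thm:gadget}
{\mrfc} can be transformed to {\mrfdec} in polynomial time without changing $k$.
The new capacities are polynomial in $n$, $|A|$, $u(A)$, and $L$.
Integral data yield integral data, and then the transformation is also valid for
the integral versions. If $D$ is acyclic and no arc leaves $t$, the new digraph
is acyclic.
\end{theorem}

\subsubsection*{Constructing an {\mrfdec} instance.}
By appending a trivial corridor, we may assume $A_n = \emptyset$ and $r_n = 0$. Put
\[
  \sigma := u(A) + (n + |A|)\,L, \qquad \sigma_i := \sigma - L + r_i \quad (i \in [n]).
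\]
Add new nodes $z_0, \dots, z_{n-1}$ to $D$, let $s' := z_0$ be the new source,
and let $z_n := s$. Join $z_{i-1}$ to $z_i$ by a \emph{gate} $g_i$ of capacity
$u(A)$ and, for $i < n$, by a parallel \emph{bypass} of capacity $r_i$.
Split all gates and all arcs of $A$. Then attach the following side paths
(see \cref{fig:gadget}):
\begin{enumerate}
\item for each $i \in [n]$ and $a \in A_i$, one of value $r_i$ through $g_i$ and $a$;
\item one through each middle arc alone, with values chosen so that
\[
  \bar{x}[g_i] = \sigma_i \quad (i \in [n]), \qquad \bar{x}[a] = \sigma \quad (a \in A);
\]
\item $k-1$ idle ones of value $\sigma$.
\end{enumerate}
The values in step 2 are nonnegative, because step 1 puts at most
$|A|L \leq \sigma_i$ units on $g_i$ and at most $nL \leq \sigma$ units on $a$.
Call the resulting network $D'$. Keep the budget $k$ and set
\[
  L' := W + L - k\sigma .
\]
The network has $O(n|A|)$ arcs, all of capacity at most $2\sigma$.
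The claims about integral data and acyclicity are clear from the construction.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex, font=\scriptsize]
  \draw[fill=black!8] (4.95,-0.55) rectangle (10.75,0.45);
  \node at (10.45,-0.35) {$D$};
  \node[vtx, label=left:{$s'$}] (s0) at (0,0) {};
  \node[vtx] (p1) at (0.8,0) {};
  \node[vtx] (q1) at (1.8,0) {};
  \node[vtx, label=below:{$z_1$}] (z1) at (2.6,0) {};
  \node[vtx] (p2) at (3.4,0) {};
  \node[vtx] (q2) at (4.4,0) {};
  \node[vtx, label=below:{$s$}] (s) at (5.2,0) {};
  \node[vtx, label=below:{$v$}] (v) at (6.3,0) {};
  \node[vtx, label=below:{$p_a$}] (pa) at (7.1,0) {};
  \node[vtx, label=below:{$q_a$}] (qa) at (8.1,0) {};
  \node[vtx, label=below:{$w$}] (w) at (8.9,0) {};
  \node[vtx, label=below:{$t$}] (t) at (10,0) {};
  \draw[->] (s0) -- (p1);
  \draw[->, very thick] (p1) -- node[above] {$g_1$} (q1);
  \draw[->] (q1) -- (z1);
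  \draw[->] (z1) -- (p2);
  \draw[->, very thick] (p2) -- node[above] {$g_2$} (q2);
  \draw[->] (q2) -- (s);
  \draw[dotted, thick] (s) -- (v);
  \draw[->] (v) -- (pa);
  \draw[->, very thick] (pa) -- node[above] {$a$} (qa);
  \draw[->] (qa) -- (w);
  \draw[dotted, thick] (w) -- (t);
  \draw[->] (s0) to[bend right=45] node[below] {bypass, $r_1$} (z1);
  \draw[->, dashed] (s0) to[bend left=70] node[above] {$r_1$} (p1);
  \draw[->, dashed] (q1) to[bend left=35] node[above] {$r_1$} (pa);
  \draw[->, dashed] (qa) to[bend left=70] node[above] {$r_1$} (t);
\end{tikzpicture}
\caption{The network $D'$ for one corridor $A_1$ followed by the trivial corridor.
Middle arcs are bold. The dashed arcs are the private arcs of the side path
through $g_1$ and an arc $a \in A_1$. All other side paths are omitted.}
\label{fig:gadget}
\end{figure}

\subsubsection*{Analysis.}
The following two lemmas complete the proof of \cref{thm:gadget}.

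\begin{lemma}\label{lem:complete}
If $x$ satisfies \eqref{C1} and \eqref{C2}, then $D'$ has a flow $x'$ with
$\mu(x', S) \geq L'$ whenever $|S| \leq k$. If $x$ and the data are integral, so is $x'$.
\end{lemma}

\begin{proof}
For each $i$, give the mark $i$ to exactly $r_i$ units of $x$ that travel inside
$A_i$, dividing the flow on a path into portions where necessary. Extend each
portion back to $s'$, using the $i$th bypass if it has mark $i$ and the gate
$g_i$ otherwise. Adding $\bar{x}$ gives a flow $x'$ of value $W + \val(x)$.
Every arc other than a middle arc carries at most $\sigma$ units.
With $\Lambda := \val(x) - L$, we have to show
$\lambda(x', S) \leq k\sigma + \Lambda$.

If $S$ contains no gate, then
$\lambda(x', S) \leq k\sigma + \lambda(x, S \cap A) \leq k\sigma + \Lambda$
by \eqref{C1}.

Suppose $g_i \in S$. This gate carries
$\sigma_i + \val(x) - r_i = \sigma + \Lambda$ units. So it suffices to show that
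each other middle arc carries at most $\sigma$ units that avoid $g_i$.
Apart from base flow, only the $r_i$ units with mark $i$ avoid $g_i$.
\begin{itemize}
\item An arc $a \in A \setminus A_i$ is used by none of them, giving the bound $\sigma$.
\item For $a \in A_i$, a side path of value $r_i$ uses both $g_i$ and $a$, giving
      $(\sigma - r_i) + r_i$.
\item For a gate $g_j$, the bound is
      $\sigma_j + r_i = \sigma - L + r_i + r_j \leq \sigma$. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:sound}
If $D'$ has a flow $x'$ with $\mu(x', S) \geq L'$ whenever $|S| \leq k$, then some
$x \in X$ satisfies \eqref{C1} and \eqref{C2}. If $x'$ is integral, so is $x$.
\end{lemma}

\begin{proof}
Additional flow never decreases $\mu$, so we may saturate the idle arcs.
Let $R$ be a set of middle arcs with $1 \leq |R| \leq k$. Deleting $R$ and
$k - |R|$ idle arcs leaves at least $L'$ units. Therefore
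\begin{equation}\label{eq:survive}
  \mu(x', R) \geq W + L - |R|\,\sigma .
\end{equation}

\emph{Tight cuts.}
Let $U_i$ consist of $z_0, \dots, z_{i-1}$, both ends of each of
$g_1, \dots, g_{i-1}$, and the tail of $g_i$. No arc enters $U_i$, so each
$s'$-$t$-path leaves it exactly once. The arcs leaving it are $g_i$, the $i$th
bypass (if $i < n$), and one private arc of each side path avoiding $g_i$.
Without $g_i$, their total capacity is $r_i + W - \sigma_i = W + L - \sigma$.
By \eqref{eq:survive} for $R = \{g_i\}$, they are all saturated and
\begin{equation}\label{eq:gate}
  \mu(x', \{g_i\}) = W + L - \sigma .
\end{equation}
Since $k \geq 2$, we can also apply \eqref{eq:survive} to $R = \{g_i, a\}$ with
$a \in A$. Comparing with \eqref{eq:gate} gives
\begin{equation}\label{eq:key}
  \text{at most $\sigma$ units of $x'$ use $a$ and avoid $g_i$.}
\end{equation}

\emph{Extracting $x$.}
The private arcs entering $p_a$, for $a \in A$, all leave $U_n$. They therefore
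bring in $\sigma$ units that avoid $g_n$. By \eqref{eq:key}, flow avoiding $g_n$
never enters $p_a$ through the outer arc. Now let $a = (v, w)$ with $w \neq t$.
Every arc leaving $w$ in $D'$ is such an outer arc. Hence the $\sigma$ units
cannot continue from $q_a$ to $w$, and they saturate the private arcs leaving $q_a$.

Call an $s'$-$t$-path \emph{main} if it uses the arc $(q_{g_n}, s)$. From $s$
onward, a flow-carrying main path can use a private arc only after a middle arc
whose original head is $t$. Its arcs in $A$ thus form an $s$-$t$-path of $D$.
Let $x_P$ be the flow on the main paths $Q$ with $Q \cap A = P$. Main paths enter
$p_a$ through the outer arc of capacity $u_a$, so $x \in X$.

\emph{Verifying the constraints.}
A path that is not main leaves $U_n \cup \{q_{g_n}\}$ through a private arc.
Each side path has exactly one arc leaving this set. That arc has the form
$(s', t)$, $(s', p_a)$, $(q_{g_i}, t)$, or $(q_{g_i}, p_a)$, and any path using it
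also uses all middle arcs of the side path. Consequently, for any set $R$ of
middle arcs, at most $\mu(\bar{x}, R)$ units avoid $R$ on paths that are not main.
It follows that
\begin{equation}\label{eq:transfer}
  \mu(x, R \cap A) \geq \mu(x', R) - \mu(\bar{x}, R).
\end{equation}
For nonempty $S \in \mathcal{S}_k$ we have $\mu(\bar{x}, S) = W - |S|\sigma$, as
no side path uses two arcs of $A$. So \eqref{eq:survive} and \eqref{eq:transfer}
give $\mu(x, S) \geq L$, proving \eqref{C1}.

Finally, let $T := A \setminus A_i$ and $R := T \cup \{g_i\}$. No side path meets
$R$ twice, so $\mu(\bar{x}, R) = W - \sigma_i - |T|\sigma$. By \eqref{eq:gate}
and a union bound over \eqref{eq:key}, we have
$\mu(x', R) \geq W + L - \sigma - |T|\sigma$. Now \eqref{eq:transfer} yields
$\mu(x, T) \geq L - \sigma + \sigma_i = r_i$, which is \eqref{C2}. \qed
\end{proof}

\section{Reducing {\mrfr} to {\mrfc}}
\label{sec:restricted}

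We now prove \cref{thm:restricted}. We may assume $\theta \leq u(A)$, as otherwise
the answer is NO. We may also replace $\Lambda$ by $\min\{\Lambda, \theta\}$.
Let $m := |A| \geq 2$.

\subsubsection*{Constructing an {\mrfc} instance.}
Add a new source $s'$ and an arc $(s', s)$ of capacity $\theta$, and split all
arcs of $A$. Attach the following side paths, each of value $\theta$: one through
each pair of distinct arcs that are nonadjacent in $H$, in either order; further
ones through single arcs, until every $a \in A$ lies on exactly $m$ side paths;
and $km + 2$ idle ones.
The arc set of each side path is a corridor, and so is the set of all arcs that
are not private. All demands are $\theta$. Keep $k$ and set
\[
  L := W + \theta - km\theta - \Lambda .
\]
The idle paths ensure $L \geq 2\theta$, as required.

\subsubsection*{Analysis.}
The corridors determine the flow outside $D$ completely.

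\begin{lemma}\label{lem:restricted}
The flows satisfying \eqref{C2} are exactly those of the form $\bar{x} + x$, where
$x$ is a flow of value $\theta$ in $D$, routed over $(s', s)$ and the split arcs.
Such a flow satisfies \eqref{C1} if and only if $\lambda(x, S) \leq \Lambda$ for
all $k$-cliques $S$ of $H$.
\end{lemma}

\begin{proof}
A side path is the only $s'$-$t$-path in its corridor. Under \eqref{C2} it
carries $\theta$ units and saturates its private arcs. The remaining flow has
value at most $\theta$ because of $(s', s)$, and at least $\theta$ because of the
last corridor. It respects $u$ because of the outer arcs. Conversely, every flow
of the stated form is feasible and satisfies \eqref{C2}.

For such a flow, \eqref{C1} says that
$\lambda(\bar{x}, S) + \lambda(x, S) \leq km\theta + \Lambda$ for all sets $S$ of
at most $k$ arcs of the new network. A $k$-clique of middle arcs meets exactly
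$km$ side paths, so its inequality is $\lambda(x, S) \leq \Lambda$. Any other $S$
has fewer than $k$ arcs, or an arc lying on at most one side path, or two middle
arcs sharing a side path. It therefore meets at most $km - 1$ side paths, and its
inequality follows from $\lambda(x, S) \leq \theta$. \qed
\end{proof}

Applying \cref{thm:gadget} gives the transformation and the capacity bound of
\cref{thm:restricted}. Suppose $u$ and $\Lambda$ are integral. If $\theta$ is an
integer, all data are integral and both steps preserve integral solutions in both
directions. Otherwise, the original instance has no integral solution, and by
\cref{lem:sound,lem:restricted} neither does the new one. This completes the
proof of \cref{thm:restricted}.

\section{$\Sigma_2^P$-hardness of {\mrfr}}
\label{sec:sigma}

The following problem is $\Sigma_2^P$-complete~\cite{Stockmeyer,Wrathall}.
Given a CNF formula $\varphi$ with distinguished variables $y_1, \dots, y_n$,
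decide whether some assignment $\alpha \in \{0,1\}^n$ to them is
\emph{blocking}, that is, cannot be extended to a satisfying assignment.
We may assume that $n \geq 2$ and that no clause is empty.

\subsubsection*{Constructing an {\mrfr} instance.}
All capacities are $1$. For each $j \in [n]$, connect $s$ to $t$ by a separate
\emph{chain}, made of one unlabeled arc followed by $j$ bundles in series. The
$i$th bundle of the chain has two parallel arcs, labeled $y_i$ and $\neg y_i$.
For each clause, add a bundle between two new nodes, with one arc labeled by each
of its literals. These clause arcs lie on no $s$-$t$-path.
Two arcs are adjacent in $H$ if they belong to different bundles and their labels
are not complementary. Unlabeled arcs are isolated in $H$. Let $k$ be the number
of bundles, $\theta := n$, and $\Lambda := n - 1$.

\subsubsection*{Analysis.}
\Cref{thm:sigma} follows from \cref{thm:restricted} and the next lemma.

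\begin{lemma}
If a blocking assignment exists, the instance has an integral solution.
Otherwise, it has no solution, even a fractional one.
\end{lemma}

\begin{proof}
Let $S_\alpha$ be the set of chain arcs whose labels are true under $\alpha$.
A $k$-clique takes one arc from each bundle, with consistent labels. Its chain
arcs therefore form a set $S_\alpha$, and $S_\alpha$ extends to a $k$-clique
exactly when $\alpha$ is not blocking. So a flow $x$ of value $n$ is a solution if
and only if $\mu(x, S_\alpha) \geq 1$ for all nonblocking $\alpha$.

Let $\alpha^*$ be blocking. Send one unit through each chain $j$, using the arcs
that are false under $\alpha^*$ in the first $j - 1$ bundles and the true arc in
the last. Given $\alpha \neq \alpha^*$, let $j$ be the first position where the
two differ. All labels on the path in chain $j$ are false under $\alpha$, so
$\mu(x, S_\alpha) \geq 1$.

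Now suppose no assignment is blocking, and let $x$ be any flow. Choose $\alpha$
uniformly at random. Chain $j$ carries at most one unit, and each of its paths
avoids $S_\alpha$ with probability $2^{-j}$. The expectation of
$\mu(x, S_\alpha)$ is thus at most $\sum_{j=1}^n 2^{-j} < 1$, and $x$ is not a
solution. \qed
\end{proof}

\section{Conclusion}

Two failing arcs already suffice to impose an explicit list of corridor
constraints on a robust flow, and the hardness results of~\cite{M} follow quickly
from this fact. Our gadget depends on exactly tight cuts and a large base flow,
so it does not yield a constant inapproximability factor. The approximability of
MRF, and its exact complexity for unbounded $k$, are not resolved here.

\end{document}
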